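\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\thind{\mathop{\mathpalette\Ind{}}^{\text{\th}}}
\def\uth{\text{U}^{\text{\th}}}
\newcommand{\thr}{\text{\th}_{\rho}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Symmetry of Thorn-Independence: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onshuus proved that in a rosy theory, that is, a theory whose local
\th-ranks are finite, \th-independence is an independence relation and is
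characterized by preservation of those ranks. We give a short proof of this
theorem from the original definitions, using only compactness and
automorphisms.

A local \th-rank is the greatest length of a sequence of parameters, of a
prescribed form, each non-algebraic over the earlier ones. Independence in
one direction preserves such a sequence, while dependence in the other
direction lengthens it. Symmetry and the characterization by ranks follow
together. The proof needs no indiscernible sequences, no Morley sequences,
no auxiliary independence relation and no prior form of transitivity.

Finally, we recover the agreement of \th-independence with the classical
notions in stable, supersimple and o-minimal theories, and in simple
theories with stable forking.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Forking in stable theories and dimension in o-minimal theories obey the same
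formal rules. Onshuus \cite{Ons} explained this by introducing
\th-independence. His main theorem says that when the local \th-ranks are
finite, \th-independence is symmetric, is equivalent to preservation of the
ranks, and has all the properties of an independence relation. The
difficulty lies in the first two assertions.

We know of three earlier proofs. In \cite{Ons} one first proves left
transitivity and additivity of the ranks. Symmetry comes from an infinite
independent sequence of conjugates, and preservation of ranks comes from a
further induction which uses symmetry and transitivity. Adler's geometric
proof (\cite[Chapter 1]{Ad05}, \cite{AdG}) verifies a list of axioms for an
auxiliary relation, shows that they survive when extension is forced, and
obtains symmetry from Morley sequences built with the Erd\H{o}s--Rado
theorem. The connection with ranks has to be made separately. Adler's local
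proof (\cite[Chapter 2]{Ad05}, \cite{AdL}) develops dividing relative to a
set of inconsistency pairs. It shows that this relation satisfies the basic
axioms when the set is ``transitive'' and ``normal'', checks these two
conditions for a particular set, and identifies the resulting notion of
forking with \th-forking.

The last proof is the closest to ours, and we owe our plan to it. Reading a
local rank from sequences instead of trees, and reaching symmetry by way of
such a rank, are ideas from Adler's treatment of dividing patterns, which
adapts work of Ben-Yaacov \cite{BY}. Sequences much like ours are also
extracted from an infinite rank in \cite[Section 2]{Ons03}. Our contribution
is to carry out the plan without the supporting theory, by asking nothing of
the sequences but one formula and non-algebraicity. Beyond its definition,
we then need just two elementary facts about \th-independence: it has
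extension, and it does not make a non-algebraic tuple algebraic.

Sections 2 through 4 contain the proof. Section 2 gives those two facts.
Section 3 has one lemma, which computes the rank, and two applications of
it, each a paragraph long. Section 4 reads off the main theorem (Theorem
\ref{main} and Corollary \ref{all}). These sections quote no result about
forking or \th-forking.

Section 5 completes the picture with the comparison theorems of \cite{Ons}.
There we use standard facts about stable, simple and o-minimal theories, and
the arguments are short forms of known ones.

\subsection{Notation and Conventions}

Let $T$ be a complete theory with infinite models. We work in
$\mathcal{C}^{eq}$, where $\mathcal{C}$ is a monster model. The letters
$A,B,C,D$ denote small sets, enumerated when necessary, and $a,b,c,d,e$
denote finite tuples. We write $b\in\acl(A)$ when $\tp(b/A)$ is algebraic,
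$a\equiv_A a'$ for equality of types over $A$, and $b_{<i}$ for
$(b_j)_{j<i}$. In an expression such as $\delta(x,b)$ all parameters are
displayed, unless we say otherwise. Partial types are closed under
conjunction. A family $\{\delta(x,b)\}_{b\in Y}$ is \emph{$k$-inconsistent}
if no tuple satisfies $\delta(x,b)$ for $k$ distinct $b\in Y$.

\section{\th-Forking}

\subsection{Definitions}

The following notions are those of \cite{Ons}.

\begin{definition}
The formula $\delta(x,b)$ \emph{strongly divides} over $A$ if
$b\notin\acl(A)$ and, for some $k$, the family
$\{\delta(x,b')\}_{b'\equiv_A b}$ is $k$-inconsistent. It
\emph{\th-divides} over $A$ if it strongly divides over $Ac$ for some $c$.

A formula or partial type \emph{\th-forks} over $A$ if it implies a finite
disjunction of formulas, each \th-dividing over $A$. We write $B\thind_A C$
if $\tp(B/AC)$ does not \th-fork over $A$.
\end{definition}

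This relation is invariant under automorphisms. An implication involves only
finitely many variables and parameters, and dummy variables do not affect
strong dividing. So we have \emph{finite character}: $B\thind_A C$ if and
only if $b\thind_A c$ for all finite tuples $b$ from $B$ and $c$ from $C$.
In particular the relation passes to subsets of $B$ and of $C$.

\begin{remark}\label{witness}
By compactness, $\delta(x,b)$ \th-divides over $A$ if and only if there are
a formula $\pi(y,c)$ true of $b$ and a number $k$ such that
$b\notin\acl(Ac)$ and $\{\delta(x,b')\}_{b'\models\pi(y,c)}$ is
$k$-inconsistent.
\end{remark}

\subsection{First Results}

Both parts of the next lemma hold in every theory, and both go back to
\cite{Ons}.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item \emph{Extension:} A partial type which does not \th-fork over $A$ has
a completion over $\mathcal{C}^{eq}$ which does not \th-fork over $A$.
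Hence, if $B\thind_A C$, then for every $D$ there is $D'\equiv_{AC}D$ with
$B\thind_A CD'$.
\item If $B\thind_A bc$ and $b\notin\acl(Ac)$, then $b\notin\acl(ABc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1)} By hypothesis the type is consistent with the negations of all the
formulas that \th-divide over $A$. Take a completion containing these
negations. For the second statement, apply this to $\tp(B/AC)$, realize the
restriction to $ACD$ by some $B'$, and move $B'$ to $B$ over $AC$.

\emph{2)} Suppose $b\in\acl(ABc)$. After adding elements of $A$ to $c$, we
have $\models\chi(d,b,c)$ for some $d$ from $B$ and some formula
$\chi(x,y,z)$ which has fewer than $k$ solutions in $y$ for every value of
$x,z$. The conjugates of $(b,c)$ over $Ac$ have the form $(b',c)$, and there
are infinitely many of them. Thus $\chi(x,b,c)$ strongly divides over $Ac$,
contradicting $B\thind_A bc$.
\end{proof}

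\section{\th-Rank and Chains}

\subsection{Definitions}

Throughout, $\rho=(\Delta,\Pi,k)$ consists of a finite set $\Delta$ of
formulas $\delta(x,y)$, a finite set $\Pi$ of formulas $\pi(y,z)$, and a
number $k$. We recall the rank $\text{\th}(\phi,\Delta,\Pi,k)$ of
\cite{Ons}, which we abbreviate to $\thr(\phi)$.

\begin{definition}
Let $\phi(x)$ be a formula with parameters.
\begin{enumerate}
\item $\thr(\phi)\geq 0$ when $\phi$ has a solution.
\item $\thr(\phi)\geq n+1$ when there are $\delta\in\Delta$, $\pi\in\Pi$ and
$c$ such that $\{\delta(x,b)\}_{b\models\pi(y,c)}$ is $k$-inconsistent and
$\thr(\phi\wedge\delta(x,b))\geq n$ for infinitely many $b\models\pi(y,c)$.
\end{enumerate}
We put $\thr(\phi)=\infty$ if $\thr(\phi)\geq n$ for all $n<\omega$. The
rank of a partial type is the least rank of its formulas, and $\thr(a/A)$ is
the rank of $\tp(a/A)$. The theory is \emph{rosy} if all these ranks are
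finite.
\end{definition}

The ranks are invariant under automorphisms, and $\thr(a/AB)\leq\thr(a/A)$.
We will compute them with the following objects.

\begin{definition}
A pair $(b,c)$ is a \emph{$\rho$-link} for $a$ if there are
$\delta\in\Delta$ and $\pi\in\Pi$ such that
$\models\delta(a,b)\wedge\pi(b,c)$ and
$\{\delta(x,b')\}_{b'\models\pi(y,c)}$ is $k$-inconsistent.

A \emph{$\rho$-chain} for $a$ over $A$ is a sequence $(b_i,c_i)_{i<n}$ of
$\rho$-links for $a$ such that
\[ b_i\notin\acl(A\,b_{<i}\,c_{\leq i})\qquad\text{for all } i<n. \]
We omit $\rho$ when it is clear.
\end{definition}

Being a link is expressed by one formula without parameters. The condition
$u\notin\acl(Av)$ on tuples $u,v$ is expressed by the formulas
$\neg\big(\xi(u,v)\wedge\exists^{\leq m}u'\,\xi(u',v)\big)$, for $\xi$ over
$A$ and $m<\omega$. So ``$(b_i,c_i)_{i<n}$ is a chain for $a$ over $Ad$'' is
a partial type over $A$ in the tuples $a,d,b_i,c_i$.

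\subsection{Properties of the \th-rank}

In this subsection $T$ is arbitrary.

\begin{lemma}\label{chains}
Let $p(x)$ be a partial type and let $A$ be any set containing its
parameters. Then $\thr(p)\geq n$ if and only if some realization of $p$ has
a chain of length $n$ over $A$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a single formula $\phi$ over $A$. We use
induction on $n$, for all $\phi$ and $A$ at once. The case $n=0$ is trivial.

Suppose that $a\models\phi$ has a chain $(b_i,c_i)_{i\leq n}$ over $A$,
whose first link is given by $\delta$ and $\pi$. The other links form a
chain over $Ab_0c_0$, so $\thr(\phi\wedge\delta(x,b_0))\geq n$. The same
holds for the infinitely many conjugates of $b_0$ over $Ac_0$, and these all
satisfy $\pi(y,c_0)$. Hence $\thr(\phi)\geq n+1$.

Conversely, let $\delta,\pi,c$ witness $\thr(\phi)\geq n+1$. Consider the
set of all $b\models\pi(y,c)$ such that some realization of
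$\phi\wedge\delta(x,b)$ has a chain of length $n$ over $Abc$. This set is
infinite by induction. It is type-definable over $Ac$, being a projection of
such a set, so by compactness it contains some $b\notin\acl(Ac)$. Placing
$(b,c)$ in front of the corresponding chain gives a chain of length $n+1$
over $A$.
\end{proof}

We apply the lemma twice. First, independence preserves chains. Note that
the hypothesis below concerns the type of $B$, while the conclusion concerns
the type of $a$.

\begin{theorem}\label{keep}
If $B\thind_A a$, then $\thr(a/AB)=\thr(a/A)$ for every $\rho$.
\end{theorem}

\begin{proof}
Suppose $\thr(a/A)\geq n$. By Lemma \ref{chains} and an automorphism, $a$
has a chain $(b_i,c_i)_{i<n}$ over $A$. By extension we may move the chain
over $Aa$ so that $B\thind_A a\,b_{<n}c_{<n}$. Lemma \ref{basic}(2) now
gives $b_i\notin\acl(AB\,b_{<i}c_{\leq i})$ for each $i$. So this is a chain
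for $a$ over $AB$, and $\thr(a/AB)\geq n$.
\end{proof}

Second, \th-forking lengthens chains. Here we use the freedom to choose the
parameter set in Lemma \ref{chains}.

\begin{theorem}\label{drop}
If $p=\tp(a/AB)$ \th-forks over $A$, then there is
$\rho=(\{\delta\},\{\pi\},k)$ such that $\thr(a/A)\geq\thr(a/AB)+1$.
\end{theorem}

\begin{proof}
Let $p$ imply $\bigvee_{j<m}\delta_j(x,d_j)$, where each disjunct
\th-divides over $A$. Take $\pi_j(y,e_j)$ and a common $k$ as in Remark
\ref{witness}, so that $d_j\notin\acl(Ae_j)$. We may assume that all the
$\delta_j$ are one formula $\delta$ and all the $\pi_j$ are one formula
$\pi$.\footnote{In $\mathcal{C}^{eq}$, let $y$ range over the disjoint union
of the sorts of the tuples $d_j$, and $z$ over that of the sorts of the
$e_j$. Identify $d_j$ and $e_j$ with their copies in the $j$-th summands.
Let $\delta$ be $\delta_j$ on the $j$-th summand. Let $\pi(y,z)$ say that,
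for some $j$, both $y$ and $z$ lie in the $j$-th summands and $\pi_j(y,z)$
holds.} Then every realization of $p$ has one of the pairs $(d_j,e_j)$ as a
link.

Suppose $\thr(p)\geq n$. By Lemma \ref{chains}, some $a'\models p$ has a
chain of length $n$ over $D=AB\,d_{<m}e_{<m}$. In front of it place a pair
$(d_j,e_j)$ which is a link for $a'$. The result is a chain of length $n+1$
for $a'$ over $A$. Since $a'\equiv_A a$, we get $\thr(a/A)\geq n+1$.
\end{proof}

\section{Rosy Theories}

\subsection{Geometry of \th-independence}

When the ranks are finite, the inequality in Theorem \ref{drop} means that
the rank drops. The main theorem follows at once.

\begin{theorem}\label{main}
Let $T$ be rosy. Then $C\thind_A B$ if and only if $B\thind_A C$, for all
sets $A,B,C$. Moreover, for a finite tuple $a$ the following are equivalent:
\begin{enumerate}
\item $B\thind_A a$;
\item $\thr(a/AB)=\thr(a/A)$ for every $\rho$;
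\item $\thr(a/AB)=\thr(a/A)$ for every $\rho$ of the form
$(\{\delta\},\{\pi\},k)$;
\item $a\thind_A B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{keep} is $(1)\Rightarrow(2)$, the implication
$(2)\Rightarrow(3)$ is trivial, and Theorem \ref{drop} gives
$(3)\Rightarrow(4)$. In particular $b\thind_A a$ implies $a\thind_A b$ for
all finite $a,b$. By finite character $\thind$ is symmetric on arbitrary
sets, which includes $(4)\Rightarrow(1)$.
\end{proof}

The remaining properties are formal consequences. The list below is that of
\cite[Section 4.1]{Ons}, with local character added.

\begin{corollary}\label{all}
In a rosy theory \th-independence is an independence relation in the sense
of \cite{KP}. It is invariant under automorphisms and has the following
properties.
\begin{enumerate}
\item \emph{Existence:} $B\thind_A A$.
\item \emph{Extension:} A partial type over $B\supseteq A$ which does not
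\th-fork over $A$ has a completion over $B$ with the same property.
\item \emph{Reflexivity:} $B\thind_A B$ exactly when $B\subseteq\acl(A)$.
\item \emph{Monotonicity:} If a type does not \th-fork over $A$, neither
does any type contained in it.
\item \emph{Finite character:} $C\thind_A B$ exactly when $c\thind_A b$ for
all finite $c$ from $C$ and $b$ from $B$.
\item \emph{Symmetry:} $C\thind_A B$ exactly when $B\thind_A C$.
\item \emph{Transitivity:} For $A\subseteq B\subseteq C$, we have
$D\thind_A C$ exactly when $D\thind_A B$ and $D\thind_B C$.
\item If $a\thind_A b$, then any formula $\delta(x,a)$ which \th-forks over
$A$ also \th-forks over $Ab$.
\item If $C\thind_A B$, then $C\thind_A\acl(AB)$.
\item \emph{Local character:} For all $a$ and $B$ there is $A\subseteq B$
with $|A|\leq|T|$ and $a\thind_A B$.
\end{enumerate}
\end{corollary}

\begin{proof}
We already have \emph{2}, \emph{5} and \emph{6}, and \emph{4} holds by
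definition. In \emph{1} and \emph{7} we may take a finite tuple $a$ on the
left. Then \emph{1} is immediate from condition (2) of Theorem \ref{main}.
So is \emph{7}, because $\thr(a/C)\leq\thr(a/B)\leq\thr(a/A)$.

\emph{9)} Apply extension. Every conjugate of $\acl(AB)$ over $AB$ is the
same set.

\emph{3)} If $B\thind_A B$, then $B\subseteq\acl(A)$ by Lemma
\ref{basic}(2) with $c$ empty. The converse follows from \emph{1} and
\emph{9}.

\emph{8)} Suppose $\delta(x,a)$ does not \th-fork over $Ab$. By extension it
has a realization $d$ with $d\thind_{Ab}a$. Symmetry and transitivity give
$a\thind_A bd$, hence $d\thind_A a$. So $\delta(x,a)$ does not \th-fork over
$A$.

\emph{10)} For each of the $|T|$ triples $\rho$, choose a formula of least
rank in $\tp(a/B)$. Let $A$ consist of the parameters of these formulas, and
apply Theorem \ref{main}.
\end{proof}

Rosiness is now often defined by local character. The next remark, due to
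Onshuus \cite[Theorem 2.1.1]{Ons03}, shows that our proof covers that
definition too.

\begin{remark}\label{lc}
Suppose there is a cardinal $\kappa$ such that for all $a$ and $B$ we have
$a\thind_A B$ for some $A\subseteq B$ with $|A|<\kappa$. Then $T$ is rosy.
\end{remark}

\begin{proof}
We may take $\kappa$ regular. If some rank is infinite, Lemma \ref{chains}
and compactness give a tuple $a$ with a chain $(b_i,c_i)_{i<\kappa}$ over
$\emptyset$. Let $B=b_{<\kappa}c_{<\kappa}$. Any $A\subseteq B$ of size less
than $\kappa$ lies in some $b_{<i}c_{<i}$. By Remark \ref{witness}, the link
$(b_i,c_i)$ then gives a formula of $\tp(a/B)$ which \th-divides over $A$.
\end{proof}

\section{\th-Forking in Simple and O-minimal Theories}

\subsection{Simple and Stable Theories}

Write $\ind$ for forking independence. In a simple theory $\ind$ is an
independence relation, and a formula forks if and only if it divides (see
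\cite{Wag}).

A non-algebraic type is realized by a non-constant indiscernible sequence.
So a formula which strongly divides over $Ac$ divides over $A$, and
$a\ind_A B$ implies $a\thind_A B$ in any theory. By Remark \ref{lc}, simple
theories are rosy. For the converse implication we use the following
observation, which is Lemma \ref{basic}(2) applied $n+1$ times.

\begin{remark}\label{iterate}
If $e\notin\acl(A)$ and $a_i\thind_A e\,a_{<i}$ for all $i\leq n$, then
$e\notin\acl(Aa_{\leq n})$.
\end{remark}

\subsubsection{Stable formulas}

We need two standard facts (see \cite[Chapter 1]{Pil}).

\begin{fact}
Let $\phi(x,y)$ be stable. Then $\phi(x,y)\wedge\neg\phi(x,y')$ is stable as
a formula in $x;yy'$. For every complete type $p(x)$ over
$\mathcal{C}^{eq}$, the set $\{d:\phi(x,d)\in p\}$ is definable.
\end{fact}

Results of the next kind are discussed in \cite{EO} and \cite{HP}. The proof
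adapts the usual order-property argument for definability of types.

\begin{theorem}\label{stable}
In any theory, if $\phi(x,y)$ is stable and $\phi(x,b)$ divides over $A$,
then $\phi(x,b)$ \th-forks over $A$.
\end{theorem}

\begin{proof}
Suppose not, and extend $\phi(x,b)$ to a complete type $p$ over
$\mathcal{C}^{eq}$ which does not \th-fork over $A$. Let $e$ be the
canonical parameter of $X=\{d:\phi(x,d)\in p\}$. If $e\in\acl(A)$, then
every $A$-indiscernible sequence starting with $b$ lies in $X$, since its
terms have the same type over $\acl(A)$. This contradicts dividing, so
$e\notin\acl(A)$.

We choose $a_n,d_n,d'_n$ by recursion. Let $a_n$ realize the restriction of
$p$ to $Ae\,a_{<n}d_{<n}d'_{<n}$. By Remark \ref{iterate},
$e\notin\acl(Aa_{\leq n})$, so $X$ is not invariant over $a_{\leq n}$.
Choose $d_n\in X$ and $d'_n\notin X$ with the same type over $a_{\leq n}$.
Then $\phi(a_m,d_n)\wedge\neg\phi(a_m,d'_n)$ holds exactly when $m>n$,
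contradicting stability.
\end{proof}

As in \cite{Ons}, say that $T$ has the \emph{weak stable forking property}
if every type over a model $M$ which forks over some $A\subseteq M$ contains
an instance of a stable formula which forks over $A$. Stable theories have
this property, and it follows from the strong stable forking property
assumed in \cite{Ons}.\footnote{Freitag and Mutchnik \cite{FM} have recently
given a counterexample to the stable forking conjecture.}

\begin{corollary}
If $T$ is simple with the weak stable forking property, and in particular if
$T$ is stable, then $\thind$ and $\ind$ coincide.
\end{corollary}

\begin{proof}
Let $a\thind_A B$. By extension, $a\thind_A M$ for some model
$M\supseteq AB$. By Theorem \ref{stable}, no instance of a stable formula in
$\tp(a/M)$ divides, or equivalently forks, over $A$. So $a\ind_A M$.
\end{proof}

\subsubsection{Supersimple theories}

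Like \cite{Ons}, we rely here on elimination of hyperimaginaries.

\begin{fact}\label{cb}
Let $T$ be supersimple, let $M=M^{eq}$ be a model, and let
$(a_n)_{n<\omega}$ be a Morley sequence in $\tp(a/M)$. Then $a\ind_E M$ for
some $E\subseteq M\cap\acl(a_{<\omega})$.
\end{fact}

Here $E$ is the canonical base of $\tp(a/M)$ (see \cite[Chapter 3]{Wag}),
which may be taken to be a set of imaginaries by \cite{BPW}. The following
argument is the known one. It applies whenever a simple theory eliminates
hyperimaginaries, an extension due to Ealy (see \cite{Ons03} and
\cite[Chapter 3]{Ad05}).

\begin{theorem}
In a supersimple theory $\thind$ and $\ind$ coincide. Hence so do their
foundation ranks, $\uth$ and $\mathrm{SU}$.
\end{theorem}

\begin{proof}
Let $a\thind_A B$, and choose a model $M\supseteq AB$ with $a\thind_A M$.
Take $(a_n)$ and $E$ as in Fact \ref{cb}. We have $a_n\thind_A M$ and
$a_n\thind_M a_{<n}$, so $a_n\thind_A Ma_{<n}$ by transitivity. Remark
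\ref{iterate} gives $E\subseteq\acl(A)$. Thus $a\ind_{\acl(A)}M$, and
therefore $a\ind_A M$.
\end{proof}

\subsection{O-minimal Theories}

Let $T$ be o-minimal, and call the elements of the home sort \emph{real}.
Algebraic closure on real elements satisfies exchange \cite{PS}. This
remains true over any set $A$ of imaginaries, because naming the
$A$-definable sets preserves o-minimality. For a real tuple $a$, let
$\dim(a/A)$ be the size of a \emph{basis} of $a$ over $A$, that is, a
maximal subtuple algebraically independent over $A$.

We do not assume elimination of imaginaries. Instead we use the next lemma,
a variant of Pillay's analysis of definable equivalence relations
\cite{Pil86}.

\begin{lemma}\label{exchange}
If $a$ is a real tuple, $b\in\acl(Aa)$ and $b\notin\acl(A)$, then
$\dim(a/Ab)<\dim(a/A)$.
\end{lemma}

\begin{proof}
Take a basis $a_1,\dots,a_r$ of $a$ over $A$. Let $j$ be least with
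$b\in\acl(Aa_{\leq j})$, and put $C=Aa_{<j}$. It suffices to show that
$a_j\in\acl(Cb)$, so suppose otherwise.

Choose a formula $\chi(x,y)$ over $C$, true of $(a_j,b)$, with finitely many
solutions in $y$ for each $x$. The set defined by $\chi(x,b)$ is a finite
union of points and open intervals, where the points and finite endpoints
lie in $\acl(Cb)$. So $a_j$ belongs to one of these intervals, say $I$. A
finite endpoint $u$ of $I$ satisfies $u\in\acl(Ca_j)$ and
$a_j\notin\acl(Cu)$, so $u\in\acl(C)$ by exchange. Hence
$\forall x\in I\ \chi(x,y)$ is an algebraic formula over $\acl(C)$ which is
true of $b$. This contradicts $b\notin\acl(C)$.
\end{proof}

\begin{theorem}
O-minimal theories are rosy. For a real tuple $a$, we have $a\thind_A B$ if
and only if $\dim(a/AB)=\dim(a/A)$. Consequently $\uth(a/A)=\dim(a/A)$, and
$\uth(X)=\dim(X)$ for every definable set $X$ of real tuples.
\end{theorem}

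\begin{proof}
Any finite tuple $a^*$ is definable over some real tuple $a$. A link $(b,c)$
for $a^*$ has $b\in\acl(a^*c)\subseteq\acl(ac)$, by $k$-inconsistency. By
Lemma \ref{exchange}, the dimension of $a$ drops at each link of a chain for
$a^*$. So no such chain is longer than the tuple $a$, and $T$ is rosy by
Lemma \ref{chains}.

If $a\thind_A B$, then $B\thind_A a$. By Lemma \ref{basic}(2), a basis of
$a$ over $A$ stays independent over $AB$.

Suppose instead that $\tp(a/AB)$ \th-forks over $A$, and take the pairs
$(d_j,e_j)$ and the set $D$ from the proof of Theorem \ref{drop}. Choose
$a'\equiv_{AB}a$ with $\dim(a'/D)=\dim(a/AB)$, by realizing a basis one
element at a time outside the algebraic closure of $D$ and the earlier
elements. Some $(d_j,e_j)$ is a link for $a'$, so Lemma \ref{exchange} gives
\[ \dim(a/AB)\leq\dim(a'/Ae_jd_j)<\dim(a'/Ae_j)\leq\dim(a/A). \]

Thus the \th-forking extensions are exactly those of smaller dimension.
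Naming one element of a basis lowers the dimension by exactly one, so
$\uth(a/A)=\dim(a/A)$ by induction. For $X$ defined over $A$, take the
maximum over $a\in X$.
\end{proof}

\begin{thebibliography}{BPW01}

\bibitem[Adl05]{Ad05}
Hans Adler.
\newblock {\em Explanation of Independence}.
\newblock PhD thesis, Universit\"at Freiburg, 2005. arXiv:math/0511616.

\bibitem[Adl09a]{AdG}
Hans Adler.
\newblock A geometric introduction to forking and thorn-forking.
\newblock {\em J. Math. Log.}, 9(1):1--20, 2009.

\bibitem[Adl09b]{AdL}
Hans Adler.
\newblock Thorn-forking as local forking.
\newblock {\em J. Math. Log.}, 9(1):21--38, 2009.

\bibitem[BY03]{BY}
Itay Ben-Yaacov.
\newblock Simplicity in compact abstract theories.
\newblock {\em J. Math. Log.}, 3(2):163--191, 2003.

\bibitem[BPW01]{BPW}
Steven Buechler, Anand Pillay, and Frank Wagner.
\newblock Supersimple theories.
\newblock {\em J. Amer. Math. Soc.}, 14(1):109--124, 2001.

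\bibitem[EO07]{EO}
Clifton Ealy and Alf Onshuus.
\newblock Characterizing rosy theories.
\newblock {\em J. Symbolic Logic}, 72(3):919--940, 2007.

\bibitem[FM26]{FM}
James Freitag and Scott Mutchnik.
\newblock A counterexample to the stable forking conjecture.
\newblock arXiv:2609.00436, 2026.

\bibitem[HP23]{HP}
Daniel Max Hoffmann and Anand Pillay.
\newblock Thorn forking, weak normality, and theories with selectors.
\newblock {\em J. Symbolic Logic}, 88(4):1354--1366, 2023.

\bibitem[KP97]{KP}
Byunghan Kim and Anand Pillay.
\newblock Simple theories.
\newblock {\em Ann. Pure Appl. Logic}, 88(2-3):149--164, 1997.

\bibitem[Ons02]{Ons}
Alf Onshuus.
\newblock Properties and consequences of thorn-independence.
\newblock arXiv:math/0205004, 2002. Published in {\em J. Symbolic Logic},
71(1):1--21, 2006. Section numbers refer to the preprint.

\bibitem[Ons03]{Ons03}
Alf Onshuus.
\newblock th-Forking, algebraic independence and examples of rosy theories.
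\newblock arXiv:math/0306003, 2003.

\bibitem[Pil86]{Pil86}
Anand Pillay.
\newblock Some remarks on definable equivalence relations in o-minimal
structures.
\newblock {\em J. Symbolic Logic}, 51(3):709--714, 1986.

\bibitem[Pil96]{Pil}
Anand Pillay.
\newblock {\em Geometric Stability Theory}.
\newblock Oxford University Press, 1996.

\bibitem[PS86]{PS}
Anand Pillay and Charles Steinhorn.
\newblock Definable sets in ordered structures I.
\newblock {\em Trans. Amer. Math. Soc.}, 295(2):565--592, 1986.

\bibitem[Wag00]{Wag}
Frank O. Wagner.
\newblock {\em Simple Theories}.
\newblock Kluwer, Dordrecht, 2000.

\end{thebibliography}

\end{document}
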